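\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\Haus}{\mathcal H^{d-1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\e}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\1{{\bf 1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{The shapes of the many-body Liouvillian skin in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
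We study hard-core quantum particles at positive density in a cube of side $L$ of $\Z^d$, $d\geq 2$. They evolve under a Lindblad equation which combines incoherent hopping, with drift $b\neq0$, and an arbitrary bounded, finite-range, number-conserving Hamiltonian. We determine, up to $L^1$ closure, all possible macroscopic steady states. For every Hamiltonian, the particles fill a set of finite perimeter which is monotone in the direction $b$, and $(b\cdot\nu)^{-1}$ is integrable on its free surface, where $\nu$ is the inner normal. Conversely, every $b$-monotone set of the right volume is approximated by the steady states of suitable Hamiltonians. We also show that relaxation takes a time at least of order $L^2$. No smallness, integrability or translation invariance of the Hamiltonian is assumed.
\end{abstract}

\section{Introduction}

\subsection{Foreword}

When the environment of a quantum lattice gas makes the particles hop more often in one direction than in the opposite one, the eigenmodes of the generator, and in particular the steady state, may concentrate on one side of the sample. Haga, Nakagawa, Hamazaki and Ueda \cite{HNHU} named this the Liouvillian skin effect and related it to a relaxation time proportional to the length of the sample. Their analysis concerns mainly one particle in one dimension. At the end of their paper they ask what happens for many hard-core particles in the presence of coherent hopping, and which factors determine the location of the skin in higher dimension. We answer the second question for the steady state of the many-body problem, at the macroscopic scale. The drift of the incoherent jumps forces the occupied region to be monotone in its direction. Up to closure, there is no other constraint than this one and the volume.

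The model is a quantum version of the asymmetric exclusion process \cite{Eis,TWV}. Without Hamiltonian it reduces, on diagonal density matrices, to the classical process. If the rates $p_j,q_j$ of the jumps in the directions $\pm\e_j$ are positive, this process is reversible, with weights $\exp(\sum_x(\vartheta\cdot x)\eta_x)$, where $\vartheta_j=\log(p_j/q_j)$. The particles then fill a half-space with normal $\vartheta$; see \cite{BL} for the corresponding measures on $\Z^d$. In dimension one the mixing time of the classical process is linear in the length \cite{BBHM,LL}. In the quantum setting, Mao, Yang, Tao, Hu and Pan \cite{MYTHP} obtain a many-body skin effect on a chain by Bethe ansatz, for Hamiltonians which are diagonal in the occupation basis. As soon as the Hamiltonian moves particles, one loses in general detailed balance, the formula for the steady state and the monotone coupling. We know of no earlier rigorous description of the steady state at positive density in this case when $d\geq2$.

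Our first result (Theorem \ref{thm.shape}) says that, however strong the Hamiltonian is, the gas separates into an empty phase and a full phase, and the full phase lies downstream. The free surface has no part parallel to the drift. If the drift is along an axis, it is the graph of an $H^1$ function. The second result (Theorem \ref{thm.converse}) is the converse: with the dissipation fixed, coherent hopping can give the skin any monotone shape, up to an arbitrarily small error. The third one (Theorem \ref{thm.time}) shows that the linear relaxation time found in \cite{HNHU} does not persist at positive density when $d\geq2$.

The main difficulty is that the coherent current is not small compared with the drift. What replaces the explicit steady state is the fact that the generator preserves the identity, up to boundary terms (see for instance \cite{LLLXP} for a ring). The entropy production is therefore of the order of the surface. Following the idea of Guo, Papanicolaou and Varadhan \cite{GPV}, we use it to bound all local observables which vanish at equilibrium, among them the coherent current. This gives a BV estimate. To orient the free surface we need an entropy inequality on arbitrary subsets of the box, in the spirit of Holley \cite{Hol} and Spohn \cite{Spo}. The entropy flux through the boundary of a subset is known to be bounded by its area for Hamiltonian dynamics \cite{VMV}. This is not enough here, and we show that the flux is small in the pure phases. Finally, the limit profile may be random. We deal with this by conditioning the quantum state on the profile, in a way which almost preserves stationarity.

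We do not study the eigenmodes with nonzero eigenvalue. Nor do we prove that a given Hamiltonian selects a single surface.\\

{\bf Organization of the paper:} The remainder of this section contains the assumptions, the model and the statements. Section \ref{sec.prelim} deals with local observables and with conditioning. The entropy inequality and its consequences are in Section \ref{sec.entropy}. The three theorems are proved in Section \ref{sec.proofs}.

\subsection{Notation and assumptions}

Let $d\geq2$, $\Lambda=\{1,\dots,L\}^d$ and $\Omega=(0,1)^d$. The Hilbert space is $(\mathbb C^2)^{\otimes\Lambda}$, with orthonormal basis $|\eta\rangle$, $\eta\in\{0,1\}^\Lambda$. Functions of $\eta$ are identified with diagonal operators. The operators $\sigma^+_x$ and $\sigma_x^-$ create and remove a particle at $x$. We set $n_x=\sigma_x^+\sigma_x^-$ and $N_I=\sum_{x\in I}n_x$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. For an operator $\mu\geq0$, not necessarily normalized, we write $\av X_\mu=\Tr(\mu X)$, and $\mu_R$ is its partial trace over $\Lambda\setminus R$. A state is an operator $\rho\geq 0$ of trace one.

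An edge is a pair $\ell=(x,y)$ of points of $\Lambda$ with $y=x+\e_j$ for some $j$. We set
$$
T_\ell=\sigma^-_x\sigma^+_y,\qquad \nabla_\ell n=n_y-n_x,\qquad a_\ell=(n_y-n_x)^2,
$$
so that
\be\label{eq.TT}
T_\ell T_\ell^*-T_\ell^*T_\ell=\nabla_\ell n,\qquad T_\ell T_\ell^*+T_\ell^*T_\ell=a_\ell .
\ee
The number of domain walls in $I\subset\Lambda$ is $A_I=\sum_{\ell\subset I}a_\ell$, and $A=A_\Lambda$.\\

{\bf Assumption (H).} The rates $p_j,q_j\geq0$, $j=1,\dots,d$, do not depend on $L$ and satisfy
$$
\kappa:=\min_j\,(p_j+q_j)>0,\qquad b:=(p_j-q_j)_{j=1,\dots,d}\neq0 .
$$
There are $r\geq3$ and $h\geq 0$, independent of $L\geq r$, such that the Hamiltonian is a sum $H=\sum_IH_I$ over the lattice cubes $I\subset\Lambda$ of side $r$. Each $H_I$ is self-adjoint, acts on the sites of $I$ only, commutes with $N_I$, and satisfies $\|H_I\|\leq h$.\\

The terms $H_I$ may depend on $I$ and $L$ in any way. For an edge $\ell$ in the direction $\e_j$ we write $p_\ell,q_\ell,b_\ell$ for $p_j,q_j,b_j$. Unless otherwise stated, $C$ denotes a constant depending only on $d$, the rates, $r$ and $h$.\\

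{\it Example.} One can take $H=\sum_{\ell=(x,y)}\bigl(J_\ell T_\ell+\bar J_\ell T_\ell^*+U_\ell n_xn_y\bigr)+\sum_xV_xn_x$ with bounded coefficients. This allows for interactions, magnetic fields and disorder. The hard-core model of \cite{HNHU} has constant real $J_\ell$ and $U=V=0$.

\subsection{The microscopic model}

With $\mathsf D[V]\rho=V\rho V^*-\frac12(V^*V\rho+\rho V^*V)$, the state solves $\dot\rho=\cL\rho$, where
\be\label{eq.L}
\cL\rho=-i[H,\rho]+\cL_0\rho,\qquad \cL_0=\sum_\ell\bigl(p_\ell\,\mathsf D[T_\ell]+q_\ell\,\mathsf D[T_\ell^*]\bigr).
\ee
The dual generators, acting on observables, are $\cL^*$ and $\cL_0^*$. The number of particles is conserved. We fix $m\in(0,1)$ and integers $k_L$ with $k_L/L^d\to m$.

\begin{Definition}\label{def.steady}
A sequence $(\rho_L)$ of states with $k_L$ particles is almost steady, with constant $C_0\geq0$, if $\|\cL\rho_L\|_1\leq C_0L^{-2}$.
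\end{Definition}

Steady states are the case $C_0=0$. For any initial state $\rho$, the time average $\bar\rho_t=t^{-1}\int_0^te^{s\cL}\rho\,ds$ satisfies
\be\label{eq.average}
\cL\bar\rho_t=t^{-1}(e^{t\cL}\rho-\rho),\qquad \|\cL\bar\rho_t\|_1\leq 2/t .
\ee
Hence steady states exist for each particle number, and averages over times $t\geq cL^2$ are almost steady as well.

Measuring the occupation numbers in the state $\rho_L$ gives a random configuration $\eta$, with law $\langle\eta|\rho_L|\eta\rangle$. We write $\E_L$ for the expectation. The profile of $\eta$ is the function
$$
u_\eta(\xi)=\eta_{\lceil L\xi\rceil},\qquad \xi\in\Omega,
$$
where the ceiling is taken in each coordinate. Its total variation in $\Omega$ is $L^{1-d}A(\eta)$.

\subsection{The limit shapes: monotone sets}

\begin{Definition}
A measurable set $E\subset\Omega$ is $b$-monotone if $b\cdot D\1_E\geq0$ in the sense of distributions in $\Omega$. We denote by $\mathcal M$ the family of $b$-monotone sets of volume $m$.
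\end{Definition}

Equivalently, up to a null set, $E$ meets each chord of $\Omega$ directed by $b$ in a terminal segment. We identify sets with their indicator functions. Then $\mathcal M$ is closed in $L^1(\Omega)$.

We use the following standard facts \cite[Chapter 3]{AFP}. The perimeter $P(E)=|D\1_E|(\Omega)$ is lower semicontinuous in $L^1(\Omega)$, and its sublevel sets are compact. If $P(E)<\infty$, then $D\1_E$ is the restriction of $\nu_E\,\Haus$ to $\partial^*E$, where $\partial^*E$ is the reduced boundary of $E$ inside $\Omega$ and $\nu_E$ is the inner unit normal.

\subsection{Main results}

\begin{Theorem}\label{thm.shape}
Assume {\bf (H)} and let $(\rho_L)$ be almost steady with constant $C_0$. Then
\be\label{eq.area}
\av A_{\rho_L}\leq C(1+C_0)L^{d-1},
\ee
and the laws of $u_\eta$ are tight in $L^1(\Omega)$. Every limit point is the law of a random set $E\in\mathcal M$ of finite perimeter. Almost surely $b\cdot\nu_E>0$ holds $\Haus$-a.e.\ on $\partial^*E$, and
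\be\label{eq.energy}
\E\int_{\partial^*E}\frac{d\Haus}{b\cdot\nu_E}\leq C(1+C_0).
\ee
\end{Theorem}

\begin{Remark}
Let $b=b_1\e_1$ with $b_1>0$. Then $E=\{\xi_1>g(\xi_2,\dots,\xi_d)\}$ with $0\leq g\leq1$, and $g\in H^1((0,1)^{d-1})$. Indeed, for a test function $\varphi(\xi_2,\dots,\xi_d)$ and $j\geq 2$,
$$
\Bigl|\int g\,\partial_j\varphi\Bigr|^2=\Bigl|\int_{\partial^*E}\varphi\,\nu_{E,j}\Bigr|^2\leq\int_{\partial^*E}\varphi^2\nu_{E,1}\int_{\partial^*E}\frac1{\nu_{E,1}}\leq\|\varphi\|_{L^2}^2\int_{\partial^*E}\frac1{\nu_{E,1}} .
$$
In particular the free surface is H\"older continuous when $d=2$.
\end{Remark}

The class $\mathcal M$ cannot be replaced by a smaller closed class.

\begin{Theorem}\label{thm.converse}
Fix rates as in {\bf (H)}, a set $E\in\mathcal M$, $C_0\geq0$ and $\ep>0$. There are $r$, $h$ and Hamiltonians satisfying {\bf (H)}, made of hopping terms only, such that every almost steady sequence with constant $C_0$ satisfies
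$$
\limsup_{L\to\infty}\E_L\|u_\eta-\1_E\|_{L^1(\Omega)}\leq\ep .
$$
\end{Theorem}

These Hamiltonians are not translation invariant in general. Remark \ref{rem.corner} gives a translation invariant example, in which coherent hopping moves the skin from a corner to a side of the square.

\begin{Theorem}\label{thm.time}
Assume {\bf (H)}. For every initial state and every $t>0$,
\be\label{eq.separation}
\av A_{\bar\rho_t}\leq CL^{d-1}(1+L^2/t).
\ee
Moreover, for $L$ large there are two states $\rho^\pm$ with $k_L$ particles such that, with $C$ depending also on $m$,
\be\label{eq.slow}
\tfrac12\|e^{t\cL}\rho^+-e^{t\cL}\rho^-\|_1\geq1-C\,\frac{\sqrt{L+t}}{L}\qquad\text{for }0\leq t\leq L^2.
\ee
\end{Theorem}

By \eqref{eq.separation}, the time-averaged density of domain walls vanishes as soon as $t\gg L$. By \eqref{eq.slow}, the mixing time is nevertheless at least $cL^2$.

\section{Preliminary results}\label{sec.prelim}

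\subsection{Local observables}

Let $I\subset\Lambda$ be a cube of side at least $2$. We denote by $\cN_I$ the $*$-algebra of operators which act on $I$, commute with $N_I$, and annihilate the empty and the full configuration of $I$. It contains $T_\ell$ for $\ell\subset I$. Let $Q_I$ be the projection on the configurations which are not constant in $I$. Then $Q_I\leq A_I$, and $X=Q_IXQ_I$ for $X\in\cN_I$. Consequently, for $\mu\geq0$ and $X\in\cN_I$,
\be\label{eq.N}
|\av X_\mu|\leq\|X\|\av{A_I}_\mu,\qquad \max\bigl(\|X\sqrt\mu\|_2,\|\sqrt\mu X\|_2\bigr)\leq\|X\|\av{A_I}_\mu^{1/2}.
\ee

We call $X$ {\it centered} in $I$ if it acts on $I$, commutes with $N_I$, and has trace zero on every eigenspace of $N_I$. A centered operator belongs to $\cN_I$, since the two extreme eigenspaces of $N_I$ in $(\mathbb C^2)^{\otimes I}$ are one-dimensional. There are three examples to keep in mind: $\nabla_\ell n$ for $\ell\subset I$; $a_\ell-a_{\ell'}$ for $\ell,\ell'\subset I$; and the commutator of two operators on $I$ which commute with $N_I$.

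\begin{Lemma}\label{lem.centered}
Let $\mu\geq0$. If $X$ is centered in $I$, then
\be\label{eq.centered}
|\av X_\mu|\leq C_I\|X\|\av{A_I}_\mu^{1/2}\Bigl(\sum_{\ell\subset I}\|[T_\ell,\sqrt\mu]\|_2^2\Bigr)^{1/2},
\ee
where $C_I$ depends only on $d$ and the side of $I$. Moreover, for any $R\subset\Lambda$ and any edge $\ell\subset R$,
\be\label{eq.edge}
\av{\nabla_\ell n}_\mu^2\leq2\av{a_\ell}_\mu\|[T_\ell,\sqrt{\mu_R}]\|_2^2 .
\ee
\end{Lemma}

\begin{proof}
For any operators $V$ and $B$ we have $\av{[V,B]}_\mu=\Tr([\mu,V]B)$ and $[\mu,V]=\sqrt\mu[\sqrt\mu,V]+[\sqrt\mu,V]\sqrt\mu$. Hence
\be\label{eq.comm}
|\av{[V,B]}_\mu|\leq\|[V,\sqrt\mu]\|_2\bigl(\|B\sqrt\mu\|_2+\|\sqrt\mu B\|_2\bigr).
\ee
Applying this to $\mu_R$, with $V=T_\ell$ and $B=T_\ell^*$, and using \eqref{eq.TT}, we get \eqref{eq.edge}.

Consider now the linear map
$$
(B_\ell,B'_\ell)_{\ell\subset I}\longmapsto\sum_{\ell\subset I}\bigl([T_\ell,B_\ell]+[T_\ell^*,B'_\ell]\bigr),\qquad B_\ell,B_\ell'\in\cN_I .
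$$
Let $Z\in\cN_I$ be orthogonal to its range for the Hilbert--Schmidt product. Then $Z$ commutes with all the $T_\ell$ and $T_\ell^*$, $\ell\subset I$, and so with all the $\nabla_\ell n$. It also commutes with $N_I$, hence with each $n_x$. Thus $Z$ is a function of $\eta$, invariant under exchanges of neighboring sites, that is, a function of $N_I$. Centered operators are orthogonal to such functions, so they belong to the range. The dimension being finite, $X$ has a preimage with $\|B_\ell\|+\|B'_\ell\|\leq C_I\|X\|$. Now \eqref{eq.centered} follows from \eqref{eq.comm}, \eqref{eq.N} and the equality $\|[T_\ell^*,\sqrt\mu]\|_2=\|[T_\ell,\sqrt\mu]\|_2$.
\end{proof}

\subsection{Conditioning on the profile}

A {\it macroscopic weight} is a function of the form
$$
F(\eta)=G\Bigl(\int_\Omega u_\eta\varphi_1,\dots,\int_\Omega u_\eta\varphi_s\Bigr),
$$
where $G:\R^s\to[0,1]$ and the $\varphi_i$ are Lipschitz continuous and independent of $L$. If $\mu=F\rho_LF$, then $\av X_\mu=\E_L[F^2X]$ for every diagonal $X$.

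\begin{Lemma}\label{lem.cond}
Let $F$ be a macroscopic weight. There is $C_F$, independent of $L$, such that for every state $\rho$,
$$
\|\cL(F\rho F)\|_1\leq\|\cL\rho\|_1+C_FL^{-1}\bigl(L^{-d}\av A_\rho\bigr)^{1/2}.
$$
\end{Lemma}

\begin{proof}
Rearranging the particles inside a cube $I$ of side $r$ changes $F$ by at most $C_FL^{-d-1}$. So, if $V$ acts on $I$ and commutes with $N_I$, then
$$
\|[V,F]\|\leq C_F\|V\|L^{-d-1},\qquad [V,F]=Q_I[V,F]Q_I.
$$
We have
$$
[H_I,F\rho F]-F[H_I,\rho]F=[H_I,F]\rho F+F\rho[H_I,F].
$$
For $V=T_\ell$ or $T_\ell^*$ with $\ell\subset I$, the operator $V^*V$ commutes with $F$, and
$$
\mathsf D[V](F\rho F)-F(\mathsf D[V]\rho)F=[V,F]\rho FV^*+FV\rho[V,F]^*.
$$
Since $\|Q_I\rho\|_1\leq\av{A_I}_\rho^{1/2}$, each right-hand side has trace norm at most $C_FL^{-d-1}\av{A_I}_\rho^{1/2}$. We sum over the terms of $\cL$ and use
\be\label{eq.CS}
\sum_I\av{A_I}_\rho^{1/2}\leq CL^{d/2}\av A_\rho^{1/2}.
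\ee
As $\|F\|\leq1$, the result follows.
\end{proof}

\section{Entropy estimates}\label{sec.entropy}

We say that $\mu$ is {\it regular} if $\mu\geq4^{-|\Lambda|}\,\mathrm{Id}$ and $\Tr\mu\leq2$. If $\mu\geq 0$ and $\Tr\mu\leq1$, then
$$
\mu^\sharp:=\mu+4^{-|\Lambda|}\,\mathrm{Id}
$$
is regular. Moreover $\|\mu^\sharp-\mu\|_1=2^{-|\Lambda|}$ and $\|\cL\mu^\sharp-\cL\mu\|_1\leq C|\Lambda|2^{-|\Lambda|}$, where $C$ does not depend on $H$. These errors are negligible in all the estimates below.

\subsection{An entropy inequality on a subset of the box}

For $R\subset\Lambda$, let
$$
\cD_R(\mu)=\sum_{\ell\subset R}(p_\ell+q_\ell)\|[T_\ell,\sqrt{\mu_R}]\|_2^2 .
$$
A cube of side $r$ is {\it cut} by $R$ if it meets both $R$ and $\Lambda\setminus R$.

\begin{Proposition}\label{prop.entropy}
For every regular $\mu$ and every $R\subset\Lambda$,
\be\label{eq.entropy}
\cD_R(\mu)\leq\sum_{\ell\subset R}b_\ell\av{\nabla_\ell n}_\mu+C\sum_{I\text{ cut by }R}\av{A_I}_\mu^{1/2}+2L^d\|\cL\mu\|_1 .
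\ee
\end{Proposition}

\begin{proof}
Let $W=\log\mu_R$. By regularity $\|W\|\leq2L^d$, so that
$$
\Tr(W\cL\mu)\geq-2L^d\|\cL\mu\|_1.
$$
We bound from above the contribution of each term of $\cL$ to the left-hand side. Terms acting outside $R$ do not contribute.\\

\noindent{\it Step 1: terms acting inside $R$.} A Hamiltonian term does not contribute, because $W$ commutes with $\mu_R$. Let $\lambda_i>0$ be the eigenvalues of $\mu_R$, and let $V_{ij}$ be the entries of a jump operator $V$ in an orthonormal eigenbasis $(\psi_i)$. The inequality $\log t\leq2(\sqrt t-1)$ gives
\begin{align*}
\Tr(W\,\mathsf D[V]\mu)=\sum_{i,j}|V_{ij}|^2\lambda_j\log\frac{\lambda_i}{\lambda_j}
&\leq\sum_{i,j}|V_{ij}|^2\Bigl(\lambda_i-\lambda_j-\bigl(\sqrt{\lambda_i}-\sqrt{\lambda_j}\bigr)^2\Bigr)\\
&=\av{VV^*-V^*V}_\mu-\|[V,\sqrt{\mu_R}]\|_2^2 .
\end{align*}
By \eqref{eq.TT}, the edges contained in $R$ contribute at most $\sum_{\ell\subset R}b_\ell\av{\nabla_\ell n}_\mu-\cD_R(\mu)$.\\

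\noindent{\it Step 2: removing a cube.} Each remaining term acts in a cube $I$ which is cut by $R$. Let $D=2^{|R\cap I|}$, let $M$ be the operator $\mu_{R\setminus I}\otimes\mathrm{Id}_{R\cap I}$ on the sites of $R$, and set $W'=W-\log M$. We claim that
\be\label{eq.Wprime}
W'\leq\log D,\qquad \|W'\sqrt\mu\|_2^2\leq4D.
\ee
The average of $U\mu_RU^*$ over the $D^2$ tensor products $U$ of Pauli and identity matrices on $R\cap I$ is $M/D$. Keeping only $U=\mathrm{Id}$, we get $\mu_R\leq DM$. The logarithm is operator monotone and the inverse is operator decreasing \cite[Chapter V]{Bha}. This gives the first claim, as well as $M^{-1}\leq D\mu_R^{-1}$.

For the second claim we expand in two eigenbases, as in \cite{NS}. Let $(\psi'_j)$ be an orthonormal eigenbasis of $M$, with eigenvalues $\lambda'_j$. Since $(\log t)^2\leq t+t^{-1}$,
$$
\|W'\sqrt\mu\|_2^2=\sum_{i,j}|\langle\psi_i,\psi'_j\rangle|^2\lambda_i\Bigl(\log\frac{\lambda_i}{\lambda'_j}\Bigr)^2\leq\Tr(\mu_R^2M^{-1})+\Tr M\leq2D\Tr\mu .
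$$
This proves \eqref{eq.Wprime}.\\

\noindent{\it Step 3: terms acting in a cut cube.} As $\log M$ acts outside $I$, we may replace $W$ by $W'$ in the contribution of any term acting in $I$. Write $H_I=H'_I+c_0+c_1N_I$, with real $c_0,c_1$ chosen so that $H'_I\in\cN_I$. Then $\|H'_I\|\leq2h$. The operator $N_I$ is a sum of one-site terms, each inside or outside $R$, so it does not contribute. By \eqref{eq.N} and \eqref{eq.Wprime},
$$
|\Tr(W'[H'_I,\mu])|\leq2\|H'_I\sqrt\mu\|_2\|W'\sqrt\mu\|_2\leq C\av{A_I}_\mu^{1/2}.
$$
For $V=T_\ell$ or $T_\ell^*$ with $\ell\subset I$, the operator $V^*V$ is a projection below $a_\ell$, and $\av{a_\ell}_\mu\leq2$. Since $V\mu V^*\geq0$,
$$
\Tr(W'\,\mathsf D[V]\mu)\leq(\log D)\av{V^*V}_\mu+\|V^*V\sqrt\mu\|_2\|W'\sqrt\mu\|_2\leq C\av{A_I}_\mu^{1/2}.
$$
Adding all the contributions gives \eqref{eq.entropy}.
\end{proof}

For $R=\Lambda$ no cube is cut, and the first sum in \eqref{eq.entropy} telescopes along lattice lines. Hence, with $C$ independent of $H$,
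\be\label{eq.global}
\cD_\Lambda(\mu)\leq CL^{d-1}\bigl(1+L\|\cL\mu\|_1\bigr).
\ee

\subsection{Currents and the BV estimate}

Let $\Phi\in C^2(\bar\Omega)$ be such that $b\cdot\nabla\Phi$ is equal to a constant $c_\Phi$. A {\it moment associated with $\Phi$} is an observable
\be\label{eq.moment}
X=\sum_{x\in\Lambda}\Phi_L(x)n_x,\qquad \Phi_L(x)=L\Phi(x/L)+\theta_x,\qquad|\theta_x|\leq\Theta,
\ee
with $\Theta$ independent of $L$. In this subsection the constants may also depend on $\Phi$ and $\Theta$.

\begin{Lemma}\label{lem.current}
For every regular $\mu$,
$$
\Bigl|\av{\cL^*X}_\mu-\frac{c_\Phi}{2d}\av A_\mu\Bigr|\leq CL^{d-1}+C\bigl(\av A_\mu\cD_\Lambda(\mu)\bigr)^{1/2}.
$$
If $[H,X]=0$, the constant does not depend on $r$ and $h$.
\end{Lemma}

\begin{proof}
Write $X_1\simeq X_2$ if $X_1-X_2$ is the sum of an operator of norm $O(L^{d-1})$ and of centered operators of norm $O(1)$, one for each cube of side $3$. By \eqref{eq.centered} and the Cauchy--Schwarz inequality, $|\av{X_1-X_2}_\mu|$ is then bounded by the right-hand side in the statement.

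A direct computation and \eqref{eq.TT} give
\begin{align*}
\cL_0^*X&=\sum_{\ell=(x,y)}(\Phi_L(y)-\Phi_L(x))\Bigl(\frac{b_\ell}2a_\ell-\frac{p_\ell+q_\ell}2\nabla_\ell n\Bigr)\\
&\simeq\frac12\sum_{\ell=(x,y)}b_\ell(\Phi_L(y)-\Phi_L(x))a_\ell .
\end{align*}
Let $a_{x,j}=a_{(x,x+\e_j)}$. Sites on the boundary of $\Lambda$ contribute $O(L^{d-1})$ and are omitted from the next sums. After a summation by parts, the contribution of $\theta$ is
$$
\frac12\sum_{x,j}b_j\theta_x(a_{x-\e_j,j}-a_{x,j})\simeq0.
$$
In the smooth part, the increment along $(x,x+\e_j)$ is $\partial_j\Phi(x/L)+O(L^{-1})$, and $a_{x,j}-\frac1d\sum_ia_{x,i}$ is centered. Therefore
$$
\cL_0^*X\simeq\frac1{2d}\sum_x\bigl(b\cdot\nabla\Phi(x/L)\bigr)\sum_ia_{x,i}\simeq\frac{c_\Phi}{2d}A .
$$
This ends the proof if $[H,X]=0$. In general, choose a point $x_I$ in each cube $I$ of side $r$. Since $H_I$ commutes with $N_I$,
$$
[H,X]=\sum_I\Bigl[H_I,\sum_{x\in I}(\Phi_L(x)-\Phi_L(x_I))n_x\Bigr].
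$$
Each term is centered in $I$ and has norm at most $C$, so \eqref{eq.centered} applies again.
\end{proof}

\begin{Proposition}\label{prop.BV}
Let $\rho$ be a state and $\tau=\|\cL\rho\|_1$. Then
\be\label{eq.BV}
\av A_\rho\leq CL^{d-1}(1+\tau L^2).
\ee
If $H$ commutes with a moment for which $c_\Phi\neq0$, then \eqref{eq.BV} holds with a constant depending only on $d$, the rates, $\Phi$ and $\Theta$. If $X$ is a moment for which $c_\Phi=0$, then
\be\label{eq.transverse}
|\av{\cL^*X}_\rho|\leq CL^{d-1}(1+\tau L)^{1/2}(1+\tau L^2)^{1/2}.
\ee
\end{Proposition}

\begin{proof}
Let $\mu=\rho^\sharp$ and take a moment $X$ with $c_\Phi\neq0$; the choice $\Phi(\xi)=b\cdot\xi$, $\theta=0$ is always available. Since $\|X\|\leq CL^{d+1}$, Lemma \ref{lem.current} yields
$$
\av A_\mu\leq CL^{d+1}\|\cL\mu\|_1+CL^{d-1}+C\bigl(\av A_\mu\cD_\Lambda(\mu)\bigr)^{1/2}.
$$
Young's inequality and \eqref{eq.global} give \eqref{eq.BV} for $\mu$, hence for $\rho$, with the stated dependence of the constant. Inserting this bound and \eqref{eq.global} in Lemma \ref{lem.current} with $c_\Phi=0$ gives \eqref{eq.transverse}.
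\end{proof}

If $(\rho_L)$ is almost steady and $F$ is a macroscopic weight, it follows from \eqref{eq.BV} and Lemma \ref{lem.cond} that both $\mu=F\rho_LF$ and $\mu=(F\rho_LF)^\sharp$ satisfy
\be\label{eq.mu}
\av A_\mu=O(L^{d-1}),\qquad\|\cL\mu\|_1=O(L^{-3/2}).
\ee

\subsection{A weighted entropy inequality}

For $Y\in C_c^\infty(\Omega;\R^d)$ and $u\in L^1(\Omega)$, let
$$
\cF_Y(u)=\int_\Omega u\,\bigl(b\cdot\nabla|Y|^2-2\operatorname{div}Y\bigr).
$$
If $u\in BV(\Omega)$, then $\cF_Y(u)=\int_\Omega(2Y-|Y|^2b)\cdot Du$.

\begin{Proposition}\label{prop.weighted}
Let $(\rho_L)$ be almost steady and let $F$ be a macroscopic weight. Then, as $L\to\infty$,
$$
\E_L\bigl[F^2\cF_Y(u_\eta)\bigr]\leq\frac2\kappa L^{1-d}\,\E_L[F^2A]+o(1).
$$
\end{Proposition}

What matters is that the factor $2/\kappa$ depends neither on $Y$ nor on $F$.

\begin{proof}
Let $\mu=(F\rho_LF)^\sharp$; note that $\av{a_\ell}_\mu>0$. Set $\zeta_x=|Y(x/L)|^2$, and $\zeta_\ell=\min(\zeta_x,\zeta_y)$ for $\ell=(x,y)$. We apply Proposition \ref{prop.entropy} to $R_s=\{x:\zeta_x>s\}$, bound the left-hand side from below by \eqref{eq.edge}, and integrate over $0<s<\|Y\|^2_\infty$. An edge $\ell$ is contained in $R_s$ if and only if $s<\zeta_\ell$. A given cube is cut by $R_s$ for a set of $s$ of measure $O(L^{-1})$. By \eqref{eq.CS} and \eqref{eq.mu}, we obtain
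\be\label{eq.layer}
\frac\kappa2\sum_\ell\zeta_\ell\frac{\av{\nabla_\ell n}_\mu^2}{\av{a_\ell}_\mu}\leq\sum_\ell\zeta_\ell b_\ell\av{\nabla_\ell n}_\mu+O(L^{d-3/2}).
\ee
For an edge $\ell$ in the direction $\e_j$, let $Y_\ell=Y_j(z/L)$, where $z$ is an endpoint of $\ell$ with $\zeta_z=\zeta_\ell$. Then $Y_\ell^2\leq\zeta_\ell$, so
$$
2Y_\ell\av{\nabla_\ell n}_\mu\leq\frac\kappa2\zeta_\ell\frac{\av{\nabla_\ell n}_\mu^2}{\av{a_\ell}_\mu}+\frac2\kappa\av{a_\ell}_\mu .
$$
Together with \eqref{eq.layer}, this gives
$$
\sum_\ell(2Y_\ell-\zeta_\ell b_\ell)\av{\nabla_\ell n}_\mu\leq\frac2\kappa\av A_\mu+O(L^{d-3/2}).
$$
The measure $Du_\eta$ is carried by $A(\eta)$ faces of area $L^{1-d}$, one for each domain wall. Hence, for every $\eta$,
$$
L^{1-d}\sum_{\ell=(x,y)}(2Y_\ell-\zeta_\ell b_\ell)(\eta_y-\eta_x)=\cF_Y(u_\eta)+O(L^{-d}A(\eta)).
$$
All these observables are diagonal, and the result follows from \eqref{eq.mu}.
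\end{proof}

\section{Proof of the main results}\label{sec.proofs}

\subsection{The limit shapes}

\begin{proof}[Proof of Theorem \ref{thm.shape}]
Estimate \eqref{eq.area} follows from \eqref{eq.BV}. It says that the expected perimeter of $\{u_\eta=1\}$ is at most $C_1:=C(1+C_0)$. By Markov's inequality the laws are tight. Every limit point is the law of a random set $E$ with $|E|=m$ and $\E P(E)\leq C_1$.

Fix $Y^1,\dots,Y^s\in C_c^\infty(\Omega;\R^d)$ and $\lambda>0$. The functions $F_i\geq0$ defined by
$$
F_i(\eta)^2=\frac{\exp(\lambda\cF_{Y^i}(u_\eta))}{\sum_{j=1}^s\exp(\lambda\cF_{Y^j}(u_\eta))}
$$
are macroscopic weights. They satisfy
$$
\sum_iF_i^2=1,\qquad \sum_iF_i^2\cF_{Y^i}\geq\max_i\cF_{Y^i}-\frac{\log s}{\lambda}.
$$
We apply Proposition \ref{prop.weighted} to each pair $(F_i,Y^i)$ and add the inequalities. Letting $L\to\infty$ along the subsequence, and then $\lambda\to\infty$, we get $\E\max_i\cF_{Y^i}(\1_E)\leq2C_1/\kappa$. Now let $(Y^i)$ be a sequence which is dense for the $C^1$ norm, with $Y^1=0$. By monotone convergence,
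$$
\E\,S(E)\leq\frac{2C_1}\kappa,\qquad\text{where}\quad S(E):=\sup_Y\int_{\partial^*E}\bigl(2Y\cdot\nu_E-|Y|^2\,b\cdot\nu_E\bigr)d\Haus .
$$
In particular $S(E)<\infty$ almost surely. Since $C_c^\infty(\Omega)$ is dense in $L^2(|D\1_E|)$, the supremum may be taken over bounded Borel fields $Y$. Choosing $Y=t\nu_E\1_{\{b\cdot\nu_E\leq0\}}$ and letting $t\to\infty$ shows that $b\cdot\nu_E>0$ holds $\Haus$-a.e. Hence $E\in\mathcal M$. The integrand is then at most $(b\cdot\nu_E)^{-1}$. Choosing $Y=\min\{t,(b\cdot\nu_E)^{-1}\}\,\nu_E$ and letting $t\to\infty$, we find that
$$
S(E)=\int_{\partial^*E}\frac{d\Haus}{b\cdot\nu_E}.
$$
This proves \eqref{eq.energy}.
\end{proof}

\subsection{Hamiltonians adapted to a foliation}

To prescribe the free surface, we let the particles hop coherently, and fast, along a family of parallel surfaces. Such a Hamiltonian conserves a moment, so the BV estimate does not deteriorate with its strength.

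Let $\Psi:\R^d\to\R^d$ be a smooth, bi-Lipschitz, volume-preserving diffeomorphism. Let $\Phi$ be the first component of $\Psi^{-1}$, and assume that $b\cdot\nabla\Phi$ is a positive constant. Fix $K>0$, independent of $L$, such that the map
$$
\iota:\Z^d\to\Z^d,\qquad\iota(k)=\lceil L\Psi(Kk/L)\rceil
$$
is injective. Any large $K$ has this property. We split $\Z^d$ into the sets
$$
Z_j=\{k\in\Z^d:\ k_1\equiv j\ \ {\rm mod}\ (d-1)\},\qquad j=2,\dots,d.
$$
For $J>0$ we set
\be\label{eq.HJ}
H=JH^0,\qquad H^0=\sum_{j=2}^d\sum_{k\in Z_j}\bigl(\sigma^+_{\iota(k)}\sigma^-_{\iota(k+\e_j)}+\sigma^-_{\iota(k)}\sigma^+_{\iota(k+\e_j)}\bigr),
\ee
where only the terms with both sites in $\Lambda$ are kept. Thus $H^0$ is a sum of XX chains on disjoint sets of sites. Assumption {\bf (H)} holds, with $r$ independent of $J$ and $h$ proportional to $J$.

\begin{Proposition}\label{prop.foliation}
Fix $C_0\geq 0$. For each integer $J\geq1$, let $\mathbb P_J$ be a limit point of the laws of $u_\eta$, for a sequence which is almost steady with constant $C_0$ for the Hamiltonian \eqref{eq.HJ}. Then $(\mathbb P_J)$ is tight in $L^1(\Omega)$. Every limit point as $J\to\infty$ is carried by the sets $E'\in\mathcal M$ such that
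\be\label{eq.invariant}
\partial_j(\1_{E'}\circ\Psi)=0\quad\text{in }\Psi^{-1}(\Omega),\qquad j=2,\dots,d .
\ee
\end{Proposition}

\begin{proof}
\noindent{\it Step 1: a bound independent of $J$.} Let $\Phi_L(x)=Kk_1$ if $x=\iota(k)$, and $\Phi_L(x)=L\Phi(x/L)$ if $x$ is not in the range of $\iota$. Since $Kk_1=L\Phi(\Psi(Kk/L))$, this defines a moment in the sense of \eqref{eq.moment}. It commutes with $H$, because the hopping terms do not change $k_1$. By Proposition \ref{prop.BV},
\be\label{eq.uniform}
\av A_{\rho_L}\leq C_1L^{d-1},\qquad\text{with $C_1$ independent of $J$.}
\ee
So the expected perimeter under $\mathbb P_J$ is at most $C_1$, and $(\mathbb P_J)$ is tight. By Theorem \ref{thm.shape}, each $\mathbb P_J$ is carried by the closed set $\mathcal M$, and so is every limit point.\\

\noindent{\it Step 2: the equation for the coherent current.} Fix $j\geq2$ and $\varphi\in C_c^\infty(\Psi^{-1}(\Omega))$, and write $\varphi_k=\varphi(Kk/L)$. For $L$ large, all the sites which appear below are far from the boundary of $\Lambda$. For $k\in Z_j$, set
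\begin{align*}
c_k&=i\bigl(\sigma^+_{\iota(k)}\sigma^-_{\iota(k+\e_j)}-\sigma^-_{\iota(k)}\sigma^+_{\iota(k+\e_j)}\bigr),\\
s_k&=\bigl(\sigma^+_{\iota(k-\e_j)}\sigma^-_{\iota(k+\e_j)}+\sigma^-_{\iota(k-\e_j)}\sigma^+_{\iota(k+\e_j)}\bigr)(1-2n_{\iota(k)}),
\end{align*}
and $w_k=2n_{\iota(k)}-s_k$. We have the classical identity
\be\label{eq.XX}
i[H^0,c_k]=w_k-w_{k+\e_j}.
\ee
To check it, number the sites of the chain through $\iota(k)$ so that $\iota(k)$ has number $0$, and use the Jordan--Wigner fermions $f_l$ of this chain \cite{LSM}. The other chains commute with $c_k$. With $e_{l,l'}=f_l^*f_{l'}$, the Hamiltonian of the chain is $\sum_l(e_{l,l+1}+e_{l+1,l})$, while $c_k=i(e_{0,1}-e_{1,0})$ and $s_k=e_{-1,1}+e_{1,-1}$. The $e_{l,l'}$ have the commutation relations of matrix units, so
$$
[H^0,e_{0,1}]=e_{-1,1}+e_{1,1}-e_{0,0}-e_{0,2}.
$$
This relation and its adjoint give \eqref{eq.XX}.

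Let $\mathcal C=\sum_{k\in Z_j}\varphi_kc_k$, let $F$ be a macroscopic weight, and let $\mu=F\rho_LF$. Both $s_k$ and $\cL_0^*c_k$ belong to $\cN_I$ for a cube $I$ of bounded side around $\iota(k)$, and their norms are bounded. By \eqref{eq.N} and \eqref{eq.uniform},
$$
|\av{\cL_0^*\mathcal C}_\mu|\leq C_\varphi L^{d-1}.
$$
Here and below, $C_\varphi$ is independent of $J$ and $L$, whereas the $O$ and $o$ terms may depend on $J$. By \eqref{eq.mu}, $|\av{\cL^*\mathcal C}_\mu|\leq\|\mathcal C\|\|\cL\mu\|_1=O(L^{d-3/2})$. Since $\cL^*\mathcal C=Ji[H^0,\mathcal C]+\cL_0^*\mathcal C$, we get
$$
L^{1-d}\,|\av{i[H^0,\mathcal C]}_\mu|\leq C_\varphi/J+o(1).
$$
By \eqref{eq.XX}, $i[H^0,\mathcal C]=\sum_{k\in Z_j}(\varphi_k-\varphi_{k-\e_j})w_k$. The terms $s_k$ contribute $O(L^{-1}\av A_\mu)=O(L^{d-2})$ to the expectation of this sum. Therefore
\be\label{eq.sum}
\Bigl|\E_L\Bigl[F^2\,L^{-d}\sum_{k\in Z_j}\partial_j\varphi(Kk/L)\,\eta_{\iota(k)}\Bigr]\Bigr|\leq C_\varphi/J+o(1).
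\ee

\noindent{\it Step 3: conclusion.} For $u\in L^1(\Omega)$, let
$$
\Gamma(u)=\int(u\circ\Psi)\,\partial_j\varphi=\int_\Omega u\,\bigl((\partial_j\varphi)\circ\Psi^{-1}\bigr).
$$
The cells $(K/L)\bigl(k+[0,d-1)\times[0,1)^{d-1}\bigr)$, $k\in Z_j$, tile $\R^d$. On a cell meeting the support of $\varphi$, the function $u_\eta\circ\Psi$ equals $\eta_{\iota(k)}$, unless there is a domain wall within bounded distance of $\iota(k)$. There are $O(A(\eta))$ such exceptional cells. Hence
$$
(d-1)K^dL^{-d}\sum_{k\in Z_j}\partial_j\varphi(Kk/L)\,\eta_{\iota(k)}=\Gamma(u_\eta)+O\bigl(L^{-1}+L^{-d}A(\eta)\bigr),
$$
and \eqref{eq.sum} becomes $|\E_L[F^2\Gamma(u_\eta)]|\leq C_\varphi/J+o(1)$. Let $\Gamma_0=1+\|\partial_j\varphi\|_{L^1}$, so that $|\Gamma(u_\eta)|\leq\Gamma_0$. We use the last inequality with the two macroscopic weights
$$
F=1\qquad\text{and}\qquad F=\Bigl(\frac12+\frac{\Gamma(u_\eta)}{4\Gamma_0}\Bigr)^{1/2}.
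$$
This gives $\E_L[\Gamma(u_\eta)^2]\leq C_\varphi/J+o(1)$, and thus $\int\Gamma^2\,d\mathbb P_J\leq C_\varphi/J$. So $\Gamma=0$ almost surely under every limit point as $J\to\infty$. Letting $\varphi$ range over a countable family which is dense for the $C^1$ norm, we obtain \eqref{eq.invariant}.
\end{proof}

\begin{Remark}\label{rem.corner}
Let $d=2$, $p_1=p_2>q_1=q_2>0$ and $m<1/2$. For $H=0$, the reversible measure recalled in the introduction fills a triangle at the corner $(1,1)$. Take now $\Psi=\mathrm{Id}$ and $K=1$. Then \eqref{eq.HJ} is uniform nearest-neighbor hopping in the direction $\e_2$. The only set of $\mathcal M$ which satisfies \eqref{eq.invariant} is the strip $\{\xi_1>1-m\}$. So the steady profile converges to this strip as $L\to\infty$ and then $J\to\infty$.
\end{Remark}

\subsection{Approximation of a monotone set}

\begin{proof}[Proof of Theorem \ref{thm.converse}]
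\noindent{\it Step 1: choice of the foliation.} Write $\xi=sv+y$, with $v=b/|b|$ and $y\in v^\perp$, and identify $v^\perp$ isometrically with $\R^{d-1}$. Then
$$
\Omega=\{sv+y:\ y\in\omega,\ \alpha(y)<s<\beta(y)\},
$$
where $\omega$ is open, bounded and convex, $\alpha$ and $\beta$ are Lipschitz continuous, and $\beta-\alpha$ is concave and positive in $\omega$. Up to a null set, $E=\{s>\gamma(y)\}\cap\Omega$ with $\gamma$ measurable and $\alpha\leq\gamma\leq\beta$.

For $\delta>0$ small, the set $\omega_\delta=\{y\in\omega:\beta(y)-\alpha(y)>4\delta\}$ is open and convex. Let $V_\delta$ be the volume of the part of $\Omega$ above $\omega\setminus\omega_\delta$. Then $V_\delta\leq4\delta|\omega\setminus\omega_\delta|=o(\delta)$. We take $\delta$ so small that
\be\label{eq.rim}
V_\delta<\delta|\omega_\delta| .
\ee
We claim that there is $g\in C_c^\infty(\R^{d-1})$ such that
\be\label{eq.g}
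\alpha+\delta\leq g\leq\beta-\delta\ \text{ in }\omega_\delta,\qquad\int_{\omega_\delta}|g-\gamma|=O(\delta),\qquad\int_{\omega_\delta}(\beta-g)=m .
\ee
Choose smooth $\tilde\alpha,\tilde\beta$ within $\delta$ of $\alpha,\beta$, uniformly in $\omega$. Choose a smooth $\chi$, with values in $[0,1]$, within $\delta$ of $(\gamma-\alpha)/(\beta-\alpha)$ in $L^1(\omega)$. After a cut-off away from $\bar\omega$, the function
$$
g_\gamma=(1-\chi)(\tilde\alpha+2\delta)+\chi(\tilde\beta-2\delta)
$$
has the first two properties in \eqref{eq.g}. Let $g_\alpha$ and $g_\beta$ be the functions obtained with $\chi=0$ and $\chi=1$. The integral $\int_{\omega_\delta}(\beta-g)$ equals $m+O(\delta)$ for $g_\gamma$, $1+O(\delta)$ for $g_\alpha$ and $O(\delta)$ for $g_\beta$. As $0<m<1$, a convex combination of $g_\gamma$ with $g_\alpha$ or $g_\beta$, the latter with weight $O(\delta)$, satisfies \eqref{eq.g}.

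We set $\Psi(s,y)=(s+g(y))v+y$. This map is smooth, bi-Lipschitz and volume-preserving. Moreover $\Phi(sv+y)=s-g(y)$, so $b\cdot\nabla\Phi=|b|$.\\

\noindent{\it Step 2: every $E'\in\mathcal M$ satisfying \eqref{eq.invariant} is close to $E$.} The cylinder $(-\delta,\delta)\times\omega_\delta$ is contained in $\Psi^{-1}(\Omega)$, and $\omega_\delta$ is connected. In this cylinder $\1_{E'}\circ\Psi$ is therefore a nondecreasing function of $s$ alone. It equals $\1_{\{s>s_0\}}$ for some $s_0\in[-\delta,\delta]$.

The volume of the part of $E'$ above $\omega_\delta$ lies in $[m-V_\delta,m]$. If $s_0=\delta$, monotonicity and \eqref{eq.g} show that this volume is at most $m-\delta|\omega_\delta|$, which contradicts \eqref{eq.rim}. If $s_0=-\delta$, it is at least $m+\delta|\omega_\delta|$, which is impossible too. Hence $|s_0|<\delta$ and, by monotonicity again, $E'$ coincides with $\{s>g(y)+s_0\}\cap\Omega$ above $\omega_\delta$. It follows that
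$$
\|\1_{E'}-\1_E\|_{L^1}\leq\int_{\omega_\delta}|g-\gamma|+\delta|\omega|+V_\delta=O(\delta).
$$
We fix $\delta$ so that this bound is at most $\ep/2$.\\

\noindent{\it Step 3: choice of $J$.} Suppose that the conclusion of the theorem fails for the Hamiltonians \eqref{eq.HJ}, for every integer $J$. By Theorem \ref{thm.shape}, there are then limit laws $\mathbb P_J$ as in Proposition \ref{prop.foliation} such that $\int\|u-\1_E\|_{L^1}\,d\mathbb P_J(u)\geq\ep$. A limit point of $(\mathbb P_J)$ satisfies the same inequality. This contradicts Proposition \ref{prop.foliation} and Step 2.
\end{proof}

\subsection{The relaxation time}

\begin{proof}[Proof of Theorem \ref{thm.time}]
Estimate \eqref{eq.separation} follows from \eqref{eq.average} and \eqref{eq.BV}.

Since $d\geq2$, there is a unit vector $v'$ orthogonal to $b$. The observable $X=\sum_x(v'\cdot x)n_x$ is a moment with $c_\Phi=0$. By \eqref{eq.average} and \eqref{eq.transverse}, for every state $\rho$ and $0<t\leq L^2$,
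\begin{align*}
\bigl|\av X_{e^{t\cL}\rho}-\av X_\rho\bigr|=t\,|\av{\cL^*X}_{\bar\rho_t}|&\leq CL^{d-1}(t+L)^{1/2}(t+L^2)^{1/2}\\
&\leq CL^d\sqrt{L+t}.
\end{align*}
Let $\eta^+$ and $\eta^-$ maximize and minimize $X$ among the configurations with $k_L$ particles, and let $\rho^\pm=|\eta^\pm\rangle\langle\eta^\pm|$. Since $0<m<1$, we have $X(\eta^+)-X(\eta^-)\geq cL^{d+1}$ for some $c>0$ and all large $L$. On the space of $k_L$ particles, the observable
$$
Z=\frac{X-X(\eta^-)}{X(\eta^+)-X(\eta^-)}
$$
satisfies $0\leq Z\leq1$, $\av Z_{\rho^+}=1$ and $\av Z_{\rho^-}=0$. Therefore
$$
\tfrac12\|e^{t\cL}\rho^+-e^{t\cL}\rho^-\|_1\geq\av Z_{e^{t\cL}\rho^+}-\av Z_{e^{t\cL}\rho^-}\geq1-C\,\frac{\sqrt{L+t}}L,
$$
which is \eqref{eq.slow}.
\end{proof}

\end{document}
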